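# Cannon–Thurston maps for trees of relatively hyperbolic spaces: accidental parabolics and non-hyperbolic total spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Cannon–Thurston maps exist for vertex spaces and subtrees in a tree of relatively hyperbolic spaces with relatively quasiconvex edge spaces. No type-preserving hypothesis is needed, so accidental parabolics are allowed. The total space need not be relatively hyperbolic: the map exists with values in a Floyd-type completion. We also obtain a modulus of continuity and a version for subtrees of subspaces.

## 1. Introduction

A Cannon–Thurston (CT) map is a continuous extension of an inclusion to the boundaries at infinity. Such maps do not always exist [BR, MO].

### Known results

- Mitra [Mi] proved existence for a vertex space in a hyperbolic tree of hyperbolic spaces with quasi-isometrically (qi) embedded edge spaces.
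- Mj and Pal [MP] treated vertex spaces in trees of relatively hyperbolic spaces. Their attaching maps must be qi embeddings, be strictly type-preserving, and induce qi embeddings of coned-off spaces. The total space must be hyperbolic relative to the maximal cone-subtrees of horospheres.
- Kapovich and Sardar extended Mitra's theorem from vertices to subtrees [KS, Theorem 8.11]. They also proved a subtree theorem in the type-preserving relative framework [KS, Chapter 9].
- Halder and Sardar [HS, Theorems A and C] treated subtrees of subspaces $Y\subset X$ in the hyperbolic case. They assume CT maps for the vertex inclusions, compatible projections to edge spaces, and qi embeddings $Y_e\to X_e$.

Accidental parabolics have been handled for Kleinian groups [Mj, DM]. In their final section, Mj and Pal ask for an extension of their results to accidental parabolics.

### New results

We state the results for groups first. All vertex and edge groups are finitely generated. A peripheral structure is a finite, possibly empty, family of infinite finitely generated subgroups. A subgroup is *parabolic* if it is conjugate into a member of this family.

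**Theorem A.** *Let $G$ be the fundamental group of a finite graph of groups. Suppose that each vertex group $G_v$ is relatively hyperbolic and each edge group is relatively quasiconvex in the adjacent vertex groups. Let $G$ be hyperbolic relative to any structure $\mathcal P$ in which the peripheral subgroups of the $G_v$ are parabolic.*

1. *Each inclusion $G_v\to G$ has a CT map between Bowditch boundaries.*
2. *Let $H$ be the fundamental group of a connected subgraph. Suppose $H$ is hyperbolic relative to a structure $\mathcal Q$ in which the peripheral subgroups of its vertex groups are parabolic. Then a CT map $\partial(H,\mathcal Q)\to\partial(G,\mathcal P)$ exists if and only if every $Q\in\mathcal Q$ is parabolic in $G$.*
3. *Statement 2 also holds for a subgraph of subgroups $H_v\le G_v$, with $H_e=G_e\cap H_v$ at both ends of each edge, under the following assumptions. Each $H_v$ is relatively hyperbolic, its edge groups are relatively quasiconvex in it, and $H_v\to G_v$ has a CT map. For $y\in H_v$, the nearest-point projections of $y$ to $H_e$ in the coned-off graph $\widehat H_v$ and to $G_e$ in $\widehat G_v$ are uniformly close in $\widehat G_v$.*

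*The projection condition in 3 is automatic if each $H_e$ has finite index in $G_e$.*

**Theorem B.** *Let $G$ be the fundamental group of any finite graph of hyperbolic groups with quasiconvex edge groups. Let $H$ be a vertex group, or any hyperbolic group carried by a connected subgraph. Then $H\to G$ extends continuously from $H\cup\partial H$ to the Floyd completion of $G$, for every Floyd function.*

These follow from Theorems 1 and 2 below, which concern spaces. They go beyond the known results in four ways.

- Type preservation is removed, and the ambient peripheral structure is no longer prescribed. Section 7 gives a splitting for which no choice of proper peripheral subgroups restores type preservation.
- Relative hyperbolicity of the total space is no longer needed.
- Relative quasiconvexity replaces both qi-embedding hypotheses of [MP]. The qi-embedding hypothesis on $Y_e\to X_e$ in [HS] is dropped.
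- For qi-embedded edge spaces we get an estimate of optimal order, also for subtrees.

The proof does not use the theorems listed above. In particular it gives a short proof of the Kapovich–Sardar theorem.

Ladders and their retractions are due to Mitra [Mi], and were developed further in [MP, KS]. Our traces are a version of the transition points of [H, Si]. The summation argument is Karlsson's [Ka], and its use for relative boundaries follows [G, GP]. The main new step is Proposition 5.1. It joins any distant point to a controlled position near the base point by a ladder that avoids a large ball. Accidental parabolics are handled by trimming this ladder at each step, by an amount bounded in the coned-off metric.

## 2. The theorems for spaces

Graphs are connected, have unit edges, and are identified with their vertex sets. They need not be locally finite. Geodesic spaces are converted into graphs by joining points at distance at most 1.

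### Relative hyperbolicity

Let $(Z,d)$ be a graph and $\mathcal H$ a family of subsets, called *peripheral sets*. Each $H\in\mathcal H$ carries a metric $d_H\ge d|_H$, for example the restricted or the intrinsic metric.

The *cusped space* $Z^h$ is obtained by attaching a combinatorial horoball [GM] to each $H$. The horoball has vertices $(x,k)$ for $x\in H$ and $k\ge0$, with $(x,0)=x$. Vertical edges join $(x,k)$ to $(x,k+1)$. For $k\ge1$, horizontal edges join $(x,k)$ to $(y,k)$ when $0<d_H(x,y)\le2^k$. We call $k$ the *depth*.

The pair $(Z,\mathcal H)$ is *$\delta$-relatively hyperbolic* if $Z^h$ has $\delta$-slim triangles. Its boundary is $\partial(Z,\mathcal H)=\partial Z^h$.

The *coned-off graph* $(\widehat Z,\hat d)$ is $Z$ with an edge added between any two points of a common peripheral set. A *trace* $[x,y]$ is the sequence of points of $Z$ on a $Z^h$-geodesic between $x,y\in Z$. It is an edge path in $\widehat Z$, and its subpaths are traces. Given a base point $o$, let $\langle x,y\rangle^Z$ be the $d$-distance from $o$ to the union of all traces from $x$ to $y$.

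Balls $B(\cdot,\cdot)$ and neighbourhoods $N_r(\cdot)$ refer to $d$, not to $\hat d$. A family $\mathcal A$ is *subordinate* to $\mathcal B$ if, for some $r$, each member of $\mathcal A$ lies in the $r$-neighbourhood of a member of $\mathcal B$.

An inclusion $Y\subset X$ of relatively hyperbolic graphs satisfies *Mitra's condition* if
$$\langle a_n,b_n\rangle^Y\to\infty\quad\Longrightarrow\quad\langle a_n,b_n\rangle^X\to\infty.\tag{M}$$

### Trees of spaces

Let $T$ be a tree. A *tree of relatively hyperbolic spaces* consists of pairs $(X_u,\mathcal H_u)$ for the vertices $u$, nonempty graphs $X_e$ for the edges $e$, and maps $X_e\to X_u$, written $b\mapsto b^u$, for the ends $u$ of $e$. We require constants $\delta,K\ge1$ and a nondecreasing function $\eta(t)\ge t$ such that:

- **(T1)** each $(X_u,\mathcal H_u)$ is $\delta$-relatively hyperbolic;
- **(T2)** $d_u(b^u,c^u)\le Kd_e(b,c)$ and $d_e(b,c)\le\eta(d_u(b^u,c^u))$;
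- **(T3)** every trace in $X_u$ between points of $X_e^u$ lies in $N_K(X_e^u)$.

Condition (T3) is relative quasiconvexity. It is automatic for uniform qi embeddings, as noted after Lemma 3.3. No relation is assumed between the peripheral structures at the two ends of an edge.

The total space $X$ is the disjoint union of the $X_u$, with an edge, called a *rung*, from $b^u$ to $b^w$ for each $e=uw$ and $b\in X_e$. Define $\widehat X$ in the same way from the $\widehat X_u$. For a subtree $S$, let $X_S$ and $\widehat X_S$ be the parts over $S$, with their own path metrics.

Fix $o\in X_{v_0}$ and write $|x|=d_X(o,x)$. A *Floyd function* is a positive, nonincreasing, summable function $f$ on the nonnegative integers. Give each edge $xy$ of $\widehat X$ the length $f(\min(|x|,|y|))$, and let $\rho$ be the resulting path metric on the set $X$. If all $\mathcal H_u$ are empty, this is the usual Floyd metric.

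**Theorem 1.** *Let $X$ be a tree of relatively hyperbolic spaces and $Y=X_S$, where $v_0\in S$. Suppose that $(Y,\mathcal Q)$ is relatively hyperbolic and that the peripheral sets of the vertex spaces of $Y$ are subordinate to $\mathcal Q$.*

*(a) For every $\varepsilon>0$ there is $N$ such that $\operatorname{diam}_\rho(\sigma\setminus B_Y(o,N))\le\varepsilon$ for every trace $\sigma$ of $(Y,\mathcal Q)$ starting at $o$.*

*(b) Suppose that $\sup_{Q\in\mathcal Q}\operatorname{diam}_\rho(Q\setminus B_Y(o,t))\to0$ as $t\to\infty$. This is automatic if $\mathcal Q=\emptyset$ or $(Y,\mathcal Q)=(X_{v_0},\mathcal H_{v_0})$. Then $\rho(a,b)\to0$ as $\langle a,b\rangle^Y\to\infty$. Hence the inclusion extends continuously from $Y\cup\partial(Y,\mathcal Q)$ to the completion of $(X,\rho)$.*

*(c) Suppose that $(X,\mathcal P)$ is relatively hyperbolic, and that $\mathcal Q$ and $\bigcup_{u\in T}\mathcal H_u$ are subordinate to $\mathcal P$. Then (M) holds, and the induced map $Y^h\to X^h$ has a CT map.*

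*(d) If in (c) the attaching maps are uniform qi embeddings, there are $c,C>0$ such that*
$$\langle a,b\rangle^X\ge c\log\bigl(1+\langle a,b\rangle^Y\bigr)-C\qquad(a,b\in Y).$$

The theorem of [MP] is the special case of (c) in which $S$ is a vertex, $\mathcal P$ is the family of maximal cone-subtrees, and their extra hypotheses hold.

**Theorem 2.** *Let $X$ be a tree of relatively hyperbolic spaces whose total space is locally finite. Let $Y\ni o$ be a tree of relatively hyperbolic spaces over a subtree $S$, formed by subgraphs $Y_u\subset X_u$ and $Y_e\subset X_e$ with the restricted attaching maps. Assume:*

1. *the peripheral sets of $Y_u$ are subordinate to $\mathcal H_u$, uniformly in $u$;*
2. *each inclusion $Y_u\subset X_u$ satisfies (M);*
3. *for each edge $e$ of $S$ at $u$ and each $y\in Y_u$, the nearest-point projections of $y$ to $Y_e^u$ in $\widehat Y_u$ and to $X_e^u$ in $\widehat X_u$ are uniformly close in $\widehat X_u$.*

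*Suppose $(Y,\mathcal Q)$ is relatively hyperbolic and the peripheral sets of its vertex spaces are subordinate to $\mathcal Q$. Then conclusions (a), (b) and (c) of Theorem 1 hold.*

**Constants.** The letter $C$ and the words "bounded" and "uniform" refer to constants depending only on $\delta,K,\eta$ and the other constants in the hypotheses. They never depend on points, on vertices of $T$, or on the radius $R$ used below. In a coned-off graph, $x\sim y$ means that $\hat d(x,y)$ is bounded. We also write $x\sim A$ for a set $A$.

## 3. The geometry of one vertex space

Let $(Z,\mathcal H)$ be $\delta$-relatively hyperbolic. If two points of $Z$ are within $n$ in $Z^h$, they are within $n2^n$ in $Z$.

**Lemma 3.1.**

*(a) A vertex of depth $k$ on a $Z^h$-geodesic with ends in $Z$ is within $k+6$ of its trace, in the metric of $Z^h$.*

*(b) A geodesic between two points of one horoball lies within $2\delta+1$ of the two vertical rays of increasing depth starting at those points.*

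*Proof.* (a) Suppose a subsegment of length $2m$ centred at $(x,k)$ misses $Z$. It lies in one horoball. Let its ends be $(x_\pm,k_\pm)$. If one half has maximal depth $h$ and $j$ horizontal edges, then $m\ge2h-k-k_\pm+j$. Hence
$$d_H(x,x_\pm)\le j2^h\le2^{h+(j+1)/2}\le2^{(m+k+k_\pm+1)/2}.$$
So the ends can be joined by two vertical segments and at most one horizontal edge, at depth $\lceil(m+k+\max k_\pm+3)/2\rceil$. This path has length at most $m+k+5$. Therefore $m\le k+5$.

(b) At large depth the two rays are at distance at most 1. Apply slimness to the resulting quadrilateral. ∎

By (a), $\langle x,y\rangle^Z\to\infty$ if and only if the Gromov product of $x,y$ in $Z^h$ tends to infinity.

Call a pair $x,y$ an *$A$-step* if all traces from $x$ to $y$ lie in $N_A(\{x,y\})$. Call a sequence in $\widehat Z$ *taut* if each of its subsegments is at bounded Hausdorff distance from the $\widehat Z$-geodesics with the same ends.

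**Lemma 3.2.** *There is $D=D(\delta)\ge1$ such that the following hold for all choices of traces.*

*(a) $[x,y]\subset N_D([x,z]\cup[z,y])$.*

*(b) Edges of $\widehat Z$ are $D$-steps. Two points within $r$ of each other, or of a common peripheral set, form a $C(r)$-step.*

*(c) There are equal or consecutive points $c,c^+$ of $[x,y]$ with $d(c,[x,z])\le D$ and $d(c^+,[y,z])\le D$.*

*(d) The number of points of $[x,y]$ is bounded in terms of $\hat d(x,y)$.*

*(e) $\widehat Z$ is uniformly hyperbolic, and traces are taut.*

*Proof.* Part (a) follows from slimness and Lemma 3.1(a). The first statement of (b) follows from Lemma 3.1(b), and the second by repeated use of (a).

For (c), let $c$ be the last point of $[x,y]$ within $D$ of $[x,z]$. Let $c^+$ be its successor, or $y$ if $c=y$.

If $\hat d(x,y)=n$, then (a) and (b) cover $[x,y]$ by $n+1$ balls of radius $nD$. A ball of radius $r$ contains at most $2r+1$ points of a trace. This gives (d).

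For (e), use [B2, Proposition 3.1]. It says the following. Suppose each pair of vertices of a graph lies in a chosen connected subgraph, these subgraphs form uniformly slim triangles, and they have bounded diameter for pairs at distance at most 1. Then the graph is uniformly hyperbolic, and the subgraphs are uniformly Hausdorff-close to geodesics. Parts (a) and (b) verify these hypotheses. ∎

A finite sequence $(x_i)$ is *$A$-sparse* if every ball of radius $r$ contains $x_i$ for at most $A(r+1)$ indices. For a Floyd function $f$ put
$$\theta_f(R)=(R+1)f(R)+\sum_{n>R}f(n).$$
This tends to $0$ as $R\to\infty$. If $(x_i)$ is $A$-sparse and all $d(o,x_i)\ge R$, summation by parts gives
$$\sum_i f(d(o,x_i))\le A\sum_{n\ge R}(n+1)\bigl(f(n)-f(n+1)\bigr)=A\,\theta_f(R).\tag{1}$$

**Lemma 3.3.** *Let $W(x,y)=W(y,x)$ be nonempty subsets of a graph with $W(x,y)\subset N_D(W(x,z)\cup W(z,y))$ for all $x,y,z$. Put $\kappa=2^{-1/(2D)}$ and $q_o(x,y)=\kappa^{d(o,W(x,y))}$. Let $n\ge1$.*

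*(a) For any points $o,x_0,\dots,x_n$, we have $q_o(x_0,x_n)\le2\sum_i q_o(x_i,x_{i+1})$.*

*(b) If $(x_i)$ is $A$-sparse and $W(x_i,x_{i+1})\subset N_A(\{x_i,x_{i+1}\})$ for all $i$, then $W(x_0,x_n)\subset N_C(\{x_0,\dots,x_n\})$, where $C=C(A,D)$.*

*Proof.* (a) This is Frink's chain argument. We have $q_o(x,y)\le\sqrt2\max(q_o(x,z),q_o(z,y))$. Let $\Sigma$ be the sum. Choose a term such that the terms before it and the terms after it each sum to at most $\Sigma/2$. By induction, each of the at most three resulting pieces has $q_o\le\Sigma$ between its ends. Two applications of the inequality give $q_o(x_0,x_n)\le2\Sigma$.

(b) Take $o\in W(x_0,x_n)$, at distance $R$ from the sequence. Apply (a) and (1) with $f(t)=\kappa^t$. This gives $1\le4A\kappa^{-A}\theta_f(R)$, which bounds $R$. ∎

The lemma applies when $W(x,y)$ is the union of the traces from $x$ to $y$. So a trace lies in a bounded neighbourhood of any uniform quasigeodesic of $Z$ with the same ends. This shows that qi embeddings satisfy (T3). It also gives
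$$[x,y]\subset B(x,d(x,y)+C).\tag{2}$$

We use two standard facts about the hyperbolic graph $\widehat Z$.

- **(H1)** A triple has a *centre* $\mu(p,q,x)$, a point at bounded distance from all three sides. It is unique up to $\sim$ and coarsely Lipschitz in each variable. On a taut path from $p$ to $q$, a point nearest to $x$ up to bounded additive error is a centre.
- **(H2)** Nearest-point projection $\pi$ to a quasiconvex set $E$ is coarsely Lipschitz. Every geodesic from $q$ to a point of $E$ passes at bounded distance from $\pi(q)$. Consequently $\mu(p,q,x)\sim\mu(p,\pi(q),x)$ for $p,x\in E$.

For the rest of this section $Z=X_u$, and $e$ is an edge at $u$. By (T3), $X_e^u$ is uniformly quasiconvex in $\widehat X_u$. Write $\pi_e$ for nearest-point projection to it.

**Lemma 3.4.** *Let $g$ be a geodesic of $X_e$ from $p$ to $q$.*

*(a) Every trace $[p^u,q^u]$ lies in $N_{C_0}(g^u)$, for a uniform $C_0$.*

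*(b) The sequence $g^u$ is taut in $\widehat X_u$.*

*(c) For each $x\in X_e$ there is one point $c\in g$ such that $c^u\sim\mu(p^u,q^u,x^u)$ for both ends $u$ of $e$.*

*Proof.* (a) For $x,y\in X_e$, let $W(x,y)$ consist of those $b\in X_e$ for which $b^u$ is within $K$ of a trace from $x^u$ to $y^u$. By (T2), (T3) and Lemma 3.2(a), these sets satisfy the hypothesis of Lemma 3.3 in $X_e$, with constant $\eta(2K+D)$. For adjacent $x,y$, the set $W(x,y)$ lies within bounded distance of $x$, by (2) and (T2). Thus $W(p,q)\subset N_C(g)$. Now apply (T3) and (T2).

(b) Let $y\in g$. Lemma 3.2(c) gives $c\in[y^u,p^u]$ with $d_u(c,[y^u,q^u])\le D$ and $c\sim[p^u,q^u]$. By (a), there are points of $g$ on both sides of $y$ whose images are at bounded $d_u$-distance from $c$. By (T2) these points are a bounded distance apart along $g$. Hence $y^u\sim c\sim[p^u,q^u]$. Together with (a), applied to all subsegments, this proves (b).

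(c) Choose a geodesic $g'$ of $X_e$ from $p$ to $x$. For either end $u$, Lemma 3.2(c) gives a centre of $(p^u,q^u,x^u)$ that lies on $[p^u,q^u]$ within $d_u$-distance $D$ of $[p^u,x^u]$. By (a) and (T2), there is $c_u\in g$ whose image in $\widehat X_u$ is a centre, and such that
$$d_e(c_u,g')\le D':=\eta(2C_0+D).$$
Let $c$ be the last point of $g$ within $D'$ of $g'$. This definition does not involve $u$.

By (b), $c^u$ is $\hat d_u$-close to the sides from $p^u$ to $q^u$ and from $p^u$ to $x^u$. Since $c$ lies between $c_u$ and $q$, its image is also close to a geodesic from a centre to $q^u$. It is therefore close to the third side. ∎

**Lemma 3.5.** *Let $\lambda$ be a trace from $p$ to $q$ in $X_u$, and let $E=X_e^u$. At least one of the following holds.*

*(i) The set $\{\mu(p,q,x):x\in E\}$ has bounded $\hat d_u$-diameter.*

*(ii) There are points $p',q'$, in this order on $\lambda$ and both in $N_{K+2D}(E)$, such that $\mu(p,q,x)\sim\mu(p',q',x)$ for all $x\in E$.*

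*Proof.* Let $r$ be nearest-point projection to $\lambda$ in $\widehat X_u$. Let $h$ be an integer tautness constant for traces, take $D$ to be an integer, and put $C_1=2(h+2D)$. If $r(E)$ has diameter at most $4C_1+4$, then (i) holds.

Otherwise, for each $x\in E$ there is $y\in E$ with $\hat d_u(rx,ry)>2C_1+2$. Choose $c\in\lambda$ between $rx$ and $ry$ with $\hat d_u(c,rx)=C_1+1$. Then $\hat d_u(c,ry)>C_1$. By Lemma 3.2(a),
$$c\in N_{2D}\bigl([rx,x]\cup[x,y]\cup[y,ry]\bigr).$$
If $c$ were within $2D$ of $[rx,x]$, the nearest-point property would give $\hat d_u(c,rx)\le C_1$. The same argument excludes $[y,ry]$. So $c\in N_{K+2D}(E)$.

Let $p',q'$ be the first and last points of $\lambda$ in this neighbourhood. The point $c$ lies between them and is nearest to $x$ on $\lambda$ up to error $C_1+1$. By (H1), it is a centre of both triples. ∎

## 4. Ladders

Define $\varphi(0)=1$ and $\varphi(n)=2K\eta(\varphi(n-1))$. For every subtree $S$,
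$$d_{X_S}(x,y)\le\varphi(d_X(x,y))\qquad(x,y\in X_S).\tag{3}$$
To see this, induct on the length of a path, for all subtrees at once. Split the path into edges of $X_S$ and excursions. An excursion of length $k$ leaves and returns over the same edge of $T$. By induction and (T2), its ends are within $K\eta(\varphi(k-2))\le\varphi(k)$ in a vertex space of $X_S$. Finally, $\varphi$ is superadditive on positive integers.

**Definition.** A *ladder* $L$ consists of a subtree $T_L$, a trace $\lambda_u$ from $p_u$ to $q_u$ in $X_u$ for each vertex of $T_L$, and a geodesic $\lambda_e$ from $p_e$ to $q_e$ in $X_e$ for each edge of $T_L$. For every $u\in T_L$ and every edge $e$ of $T$ at $u$ we require:

- **(L1)** if $e\in T_L$, then $\mu(p_u,q_u,x)\sim\mu(p_e^u,q_e^u,x)$ for all $x\in X_e^u$;
- **(L2)** if $e\notin T_L$, then $\{\mu(p_u,q_u,x):x\in X_e^u\}$ has bounded $\hat d_u$-diameter.

All our ladders have uniform constants in these conditions. Put
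$$\Lambda=\bigcup_{u\in T_L}\lambda_u,\qquad L_u=\lambda_u\cup\bigcup_{e\in T_L,\ e\ni u}\lambda_e^u .$$
The ladder is *$R$-remote* if, for each $u\in T_L$, every trace in $X_u$ between points of $L_u$ lies in $\{|x|\ge R\}$.

**Proposition 4.1.** *Let $L$ be an $R$-remote ladder and $S$ any subtree. Any two points of $\Lambda\cap X_S$ are joined by an edge path in $\widehat X_S$ which lies in $\{|x|\ge R\}$, is $C$-sparse in $X_S$, and meets $\Lambda$ at least once every $C$ steps. In particular,*
$$\operatorname{diam}_\rho\Lambda\le C\,\theta_f(R).\tag{4}$$

*Proof.* Define $r:X\to\Lambda$ as follows. For $u\in T_L$, let $r|_{X_u}$ be nearest-point projection to $\lambda_u$ in $\widehat X_u$. If an edge $e$ leaves $T_L$ at $u$, map everything beyond $e$ to one fixed point of $r(X_e^u)$. Then $r$ fixes $\Lambda$. Since $S$ meets $T_L$, we have $r(X_S)\subset X_S$.

Call a path *short* if it lies in $\widehat X_S\cap\{|x|\ge R\}$ and has length at most $C_2$. We claim that, for a uniform $C_2$, the images of adjacent points $x,x'$ of $\widehat X_S$ are joined by a short path.

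- Suppose $x,x'\in X_u$ with $u\in T_L$. Then $rx\sim rx'$. A trace between them is short, by Lemma 3.2(d) and remoteness.
- Suppose $x=b^u$ and $x'=b^w$, where $e=uw\in T_L$. Lemma 3.4(c) and (L1) give $c\in\lambda_e$ with $rx\sim c^u$ and $rx'\sim c^w$. Use a trace from $rx$ to $c^u$, the rung at $c$, and a trace from $c^w$ to $rx'$.
- Suppose $xx'$ is a rung over an edge leaving $T_L$ at $u$. Then $rx\sim rx'$ in $\widehat X_u$ by (L2), and we again use a trace.
- In all other cases $rx=rx'$.

Thus two given points of $\Lambda\cap X_S$ are connected by a sequence $x_0,\dots,x_n$ in $\Lambda\cap X_S$ whose consecutive terms are joined by short paths. Choose $n$ minimal. Applying $r$ to a geodesic from $x_i$ to $x_k$ shows that $|i-k|\le d_{X_S}(x_i,x_k)$.

If the $i$-th and $k$-th short paths meet a common ball of radius $t$ in $X_S$, then $x_i$ and $x_k$ are within $2t+2C_2$ in $\widehat X_S$. Applying $r$ to a path in $\widehat X_S$ of this length gives $|i-k|\le2t+2C_2$. So the concatenation of the short paths is uniformly sparse.

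For (4), take $S=T$ and use (1). ∎

### Growing a ladder

Suppose traces and geodesics satisfying (L1) are given over a subtree. We extend them outwards to a ladder. Let $\lambda_u$ be defined, and let $e=uw$ be an edge not yet considered. Apply Lemma 3.5.

In case (i), omit $e$ and everything beyond it. Then (L2) holds at $e$.

Otherwise choose $p_e,q_e\in X_e$ and $p_w,q_w\in X_w$ with
$$d_u(p_e^u,p')\le C,\qquad d_u(q_e^u,q')\le C,\qquad p_w\sim p_e^w,\qquad q_w=q_e^w.\tag{5}$$
Join them by a geodesic $\lambda_e$ and a trace $\lambda_w$. Then (L1) holds at both ends of $e$. The default choice is $p_w=p_e^w$, but Section 5 uses the freedom in (5). Errors do not accumulate, because Lemma 3.5 applies to every trace with the same constants.

### Ladders along a segment

Let $u_0,\dots,u_n$ be a geodesic in $T$ with edges $e_i=u_{i-1}u_i$, and let $a\in X_{u_n}$. A *projection chain* from $a$ consists of points $b_i\in X_{e_i}$ such that, setting $a_n=a$ and $a_{i-1}=b_i^{u_{i-1}}$, we have
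$$b_i^{u_i}\sim\pi_{e_i}(a_i)\quad\text{in }\widehat X_{u_i}\qquad(1\le i\le n).$$
Such chains exist: project successively, starting from $a$.

**Lemma 4.2.** *Fix a projection chain.*

*(a) Any trace $\lambda_{u_s}$ in $X_{u_s}$ ending at $a_s$ extends to data satisfying (L1) over $u_s,\dots,u_n$, with $q_{u_i}=a_i$ and $q_{e_i}=b_i$.*

*(b) If $n\ge1$, there is a ladder with $a,b_1^{u_1}\in\Lambda$ and $u_0\notin T_L$.*

*Proof.* (a) For $i>s$, successively choose $p_{e_i}$ with image $\pi_{e_i}(p_{u_{i-1}})$ in $X_{u_{i-1}}$. Let $p_{u_i}$ be its image in $X_{u_i}$. At each end of $e_i$, one endpoint of $\lambda_{e_i}$ maps to an endpoint of the vertex trace. The other maps, up to $\sim$, to the projection of the other endpoint. So (H2) gives (L1).

(b) Apply (a) with $s=1$ and $p_{u_1}=z:=b_1^{u_1}$. For $x\in X_{e_1}^{u_1}$, (H2) gives $\mu(z,a_1,x)\sim\mu(z,z,x)\sim z$. So (L2) holds for $e_1$. Omit $e_1$ and grow in all other directions. ∎

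## 5. Ladders that avoid a ball

**Proposition 5.1.** *Let $Y=X_S$ with $v_0\in S$. For every $R$ there is $N$ with the following property. If $a\in Y$ and $d_Y(o,a)>N$, there is an $R$-remote ladder such that $\Lambda$ contains $a$ and a point $z\in Y$ adjacent in $\widehat Y$ to a point $z^-\in B_Y(o,N)$. Here $\widehat Y=\widehat X_S$.*

*The ladder constants do not depend on $R$. If $\eta$ is affine, one can take $N\le e^{C(R+1)}$.*

*Proof.* It suffices to construct an $(R-C)$-remote ladder for each integer $R\ge1$.

**Setup.** Call a vertex $u$ *near* if $X_u$ contains a point with $|x|<R$. The near vertices form a subtree containing $v_0$, of diameter less than $2R$.

If both ends of $e=uw$ are near, there is $o_e\in X_e$ with $|o_e^u|,|o_e^w|<R$. Indeed, a geodesic from $o$ to the farther vertex space crosses a rung over $e$.

Put $M=\varphi(2R)$. By (3), any two points of $X_u$ with $|x|<R$ are within $M$ in $X_u$. For a sufficiently large uniform constant $C_3$, define
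$$t_{2R}=M+1,\qquad t_k=K\eta(t_{k+1}+C_3)+M+C_3,\qquad N=M+t_0 .$$
If $\eta$ is affine, then $M$ and $N$ are at most exponential in $R$.

Say that $\lambda_u$ has *margin* $t$ if it is a terminal segment of a trace starting at a point $o_u\in X_u$, where $|o_u|<R$ and $d_u(o_u,\lambda_u)\ge t$.

**Starting the ladder.** Let $v_0,\dots,v_m$ be the geodesic in $S$ with $a\in X_{v_m}$. Choose a projection chain $(a_i,b_i)$ from $a$ along it. Let $v_j$ be its last near vertex, and choose $o_{v_j}\in X_{v_j}$ with $|o_{v_j}|<R$. By (3), $d_Y(o,o_{v_j})\le M$.

Suppose first that $d_{v_j}(o_{v_j},a_j)<t_0$. Then $a_j\in B_Y(o,N)$, so $j<m$. Put $z^-=a_j$ and $z=b_{j+1}^{v_{j+1}}$. Lemma 4.2(b) gives a ladder containing $z$ and $a$ whose tree omits $v_j$. This tree has no near vertex, so the ladder is $R$-remote.

Now suppose that $d_{v_j}(o_{v_j},a_j)\ge t_0$. On a trace from $o_{v_j}$ to $a_j$, let $z^-$ be the last point at distance less than $t_0$ from $o_{v_j}$, and let $z$ be its successor. Let $\lambda_{v_j}$ be the part from $z$ to $a_j$. It has margin $t_0$.

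Extend over $v_j,\dots,v_m$ by Lemma 4.2(a), and then grow outwards. We make the choices so that, at each near vertex at distance $k$ from $v_j$, the trace has margin $t_k$. When entering a vertex that is not near, we use the default choice.

**Trimming.** Suppose the growth crosses $e=uw$ into a near vertex $w$. Then $u$ lies between $v_j$ and $w$, so it is near. By induction $\lambda_u$ has margin $t_k$, where $k=d_T(v_j,u)$.

Take $p',q'$ from Lemma 3.5 and choose $q_e$ with $d_u(q_e^u,q')\le K+2D$. Let $g$ be a geodesic of $X_e$ from $o_e$ to $q_e$. The point $p'$ lies on a trace from $o_u$ to $q'$. Hence
$$p'\in N_{2D}\bigl([o_u,o_e^u]\cup[o_e^u,q_e^u]\cup[q_e^u,q']\bigr).$$
By (2), the first trace lies in $B(o_u,M+C)$. Since $d_u(o_u,p')\ge t_k\ge M+C_3$, the point $p'$ is not within $2D$ of it. The other two traces lie in a bounded neighbourhood of $g^u$, by Lemma 3.4(a) and (2). So there is $p_e\in g$ with $d_u(p_e^u,p')\le C$, where $C$ is independent of $C_3$.

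Split $g$ at $p_e$ into an initial part $g_0$ and a terminal part $\lambda_e$. For $C_3$ large enough,
$$d_e(o_e,\lambda_e)=d_e(o_e,p_e)\ge\frac{t_k-M-C}{K}>\eta(t_{k+1}+C_0).$$
By (T2), it follows that
$$d_u(o_e^u,\lambda_e^u)>t_{k+1}+C_0,\qquad d_w(o_e^w,\lambda_e^w)>t_{k+1}+C_0.\tag{6}$$

Put $o_w=o_e^w$ and $q_w=q_e^w$. A trace $\tau$ from $o_w$ to $q_w$ lies in $N_{C_0}(g^w)$. Consider its last point in $N_{C_0}(g_0^w)$. Let $p_w$ be the successor of that point, or $q_w$ if there is no successor. Let $\lambda_w$ be the part of $\tau$ from $p_w$ to $q_w$. Then $\lambda_w\subset N_{C_0}(\lambda_e^w)$. By (6), $\lambda_w$ has margin $t_{k+1}$.

The point $p_w$ is within $\hat d_w$-distance $C_0+1$ of both $g_0^w$ and $\lambda_e^w$. Since $g^w$ is taut, $p_w\sim p_e^w$. So (5) holds with constants independent of $R$, and the construction yields a ladder.

**Remoteness.** There is nothing to check at a vertex that is not near. Let $u\in T_L$ be near. We claim that $|x|\ge R-1$ on $L_u$.

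- On $\lambda_u$ this holds because the margin exceeds $M$.
- On $\lambda_e^u$, if both ends of $e$ are near, it holds by (6).
- If the other end of $e$ is not near, it holds on all of $X_e^u$.

For each edge $e$ of $T_L$ at $u$, the point $q_e^u$ is at bounded $d_u$-distance from $\lambda_u$. Traces between points of $\lambda_u$ stay in $N_C(\lambda_u)$. Traces between points of $\lambda_e^u$ stay in $N_{C_0}(\lambda_e^u)$. Any two points of $L_u$ are connected by at most three traces of these kinds and two traces with $d_u$-close ends. By Lemma 3.2(a) and (2), every trace between points of $L_u$ lies in $N_C(L_u)$. Hence the ladder is $(R-C)$-remote. ∎

**Corollary 5.2.** *Let $(Y,\mathcal Q)$ be as in Theorem 1, let $R,N$ be as above, and let $\sigma$ be a trace of $(Y,\mathcal Q)$ from $o$ to $a$. Either $\sigma\subset B_Y(o,N+C)$, or there is an $R$-remote ladder such that every point of $\sigma\setminus B_Y(o,N+C)$ is joined to $\Lambda$ by a path in $\widehat X_S\cap\{|x|\ge R-C\}$ of length at most $C$.*

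*Proof.* If $d_Y(o,a)\le N$, use (2). Otherwise take the ladder of Proposition 5.1. Let $\beta$ be the path in $\widehat X_S$ from $z$ to $a$ given by Proposition 4.1.

By subordination and Lemma 3.2(b), all edges of $\widehat X_S$ are uniform steps in $(Y,\mathcal Q)$. Since $\beta$ is sparse, Lemma 3.3(b) gives $[z,a]\subset N_C(\beta)$ for traces of $(Y,\mathcal Q)$. Therefore
$$\sigma\subset N_C\bigl([o,z^-]\cup[z^-,z]\cup[z,a]\bigr)\subset B_Y(o,N+C)\cup N_C(\beta).$$
Finally, $\beta$ lies in $\{|x|\ge R\}$ and meets $\Lambda$ every $C$ steps. ∎

## 6. Proofs of Theorems 1 and 2

### Proof of Theorem 1

**(a)** By Corollary 5.2 and (4), for large $R$,
$$\operatorname{diam}_\rho\bigl(\sigma\setminus B_Y(o,N+C)\bigr)\le C\,\theta_f(R-C).\tag{7}$$
The right side tends to $0$.

**(b)** Let $a,b\in Y$. Lemma 3.2(c) in $(Y,\mathcal Q)$ gives equal or consecutive points $c,c^+$ of $[a,b]$, and points $a'\in[o,a]$ and $b'\in[o,b]$, with $d_Y(a',c)$ and $d_Y(c^+,b')$ bounded. Consider the sequence
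$$a,\ a',\ c,\ c^+,\ b',\ b.\tag{8}$$
All six points have $d_Y$-distance at least $\langle a,b\rangle^Y-C$ from $o$. By (3), they go to infinity in $X$ as $\langle a,b\rangle^Y\to\infty$.

By (a), $\rho(a,a')$ and $\rho(b',b)$ tend to $0$. Each of the three middle pairs is at bounded distance or lies in one member of $\mathcal Q$, so its $\rho$-distance also tends to $0$. Thus $\rho(a,b)\to0$. In particular, sequences converging to a point of $\partial(Y,\mathcal Q)$ are $\rho$-Cauchy, and their limits define a continuous extension.

**(c)** Take $\kappa$ from Lemma 3.3 for the traces of $(X,\mathcal P)$, and use $f(t)=\kappa^t$. Edges of $\widehat X$ are uniform steps in $(X,\mathcal P)$. So Lemma 3.3(a) gives
$$\kappa^{\langle x,y\rangle^X}\le C\rho(x,y)\quad(x\ne y),\qquad\langle x,x\rangle^X=|x|.\tag{9}$$
By (a), the products $\langle\cdot,\cdot\rangle^X$ of the first and last pairs in (8) tend to infinity. The three middle pairs are uniform steps in $(X,\mathcal P)$, so their products do too. By Lemma 3.2(a), $\langle a,b\rangle^X$ is at least the minimum of these five products, minus a constant. This proves (M).

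We now pass to the cusped spaces. For each $Q$, choose a map $j_Q$ from $Q$ into a member of $\mathcal P$ that moves points a bounded distance. The induced map $i^h:Y^h\to X^h$ is the inclusion on $Y$ and sends $(x,k)$ to $(j_Qx,k)$ for $k\ge1$. Preimages of bounded sets are bounded, by (3).

Two points of one horoball of $X^h$ that are both far from $o$ have large Gromov product. This follows from Lemma 3.1(b), because the vertical ray from a point at distance $t$ from $o$ stays at distance at least $t/2$.

Now let a geodesic of $Y^h$ from $x$ to $y$ be far from $o$. If it misses $Y$, it lies in one horoball, so $i^hx$ and $i^hy$ have large Gromov product. Otherwise let $a,b$ be its first and last points in $Y$. Apply the preceding observation to the pairs $x,a$ and $b,y$, and apply (M) to $a,b$. Again $i^hx$ and $i^hy$ have large Gromov product. Hence $i^h$ extends continuously to the Gromov boundary.

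**(d)** We may take $\eta$ affine. For $f(t)=\kappa^t$ we have $\theta_f(R)\le C\kappa^{R/2}$. Both $N$ and $\varphi(R)$ are at most exponential in $R$. So (7), (8) and (9) show that $\langle a,b\rangle^Y\ge e^{C(R+1)}$ implies $\langle a,b\rangle^X\ge R/2-C$. ∎

### Proof of Theorem 2

Since $X$ is locally finite, points going to infinity in $Y$ go to infinity in $X$. This replaces (3) in the deductions of (b) and (c) from (a). So it suffices to prove (a).

Fix $\varepsilon>0$ and choose $R\ge1$ with $\theta_f(R)<\varepsilon$. Let $U$ be the finite subtree of vertices $u$ for which $X_u$ contains a point with $|x|<R$.

Let $L$ be a ladder in the tree of spaces $Y$ that is $R'$-remote with respect to $d_Y$. Write $\omega$ for quantities that tend to $0$ as $R'\to\infty$, uniformly in $L$. Let $\widehat Y$ be the tree of coned-off vertex spaces of $Y$.

By assumption 1, a path of bounded length in $\widehat Y$ outside $B_Y(o,R'-C)$ has $\rho$-diameter at most $\omega$. By Corollary 5.2, applied with $Y$ as the total space, it is therefore enough to show
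$$\operatorname{diam}_\rho\Lambda\le C\varepsilon+\omega.\tag{10}$$

**Three properties of ladders.** Let $u\in T_L$ and let $e$ be an edge of $S$ at $u$. In this step we work in $\widehat Y_u$.

- **(F1)** If $e\in T_L$ and $b\in\lambda_e$, then $b^u\sim\lambda_u$.
- **(F2)** If $e\in T_L$ and $y\sim\lambda_u$, then $\pi_e(y)\sim\lambda_e^u$.
- **(F3)** If $e\notin T_L$, the points $\pi_e(y)$ with $y\sim\lambda_u$ are at bounded distance from each other.

For (F1), put $x=b^u$ in (L1). For the other two, let $x=\pi_e(y)$. A geodesic from $x$ to $y$ passes close to $m=\mu(p_u,q_u,x)$. Every point of this geodesic has $x$ as a nearest point in $Y_e^u$, so $x\sim\pi_e(m)$. Now (L1) gives (F2), and (L2) gives (F3).

**The part over $U$.** For $u\in U\cap T_L$ we have $\operatorname{diam}_\rho\lambda_u\le\omega$. This follows from remoteness, assumption 2, and Theorem 1(b) for the vertex space $X_u$. To apply that theorem, move the base point to some $o'\in X_u$ and replace $f(t)$ by $f(\max(t-|o'|,0))$. This only increases $\rho$.

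By (F1) and remoteness, $\rho(b^u,\lambda_u)\le\omega$ and $\rho(b^u,b^w)\le\omega$ whenever $e=uw\in T_L$ and $b\in\lambda_e$. Since $U$ is finite and $U\cap T_L$ is connected or empty, the part of $\Lambda$ over $U$ has $\rho$-diameter at most $\omega$.

**The rest of the ladder.** Let $e=u_0u_1$ be an edge of $S$ pointing away from $v_0$, with $u_1\in T_L\setminus U$. Let $y\in\Lambda$ lie beyond $e$.

Using (F2) and (F1) alternately, construct a projection chain in $Y$ from $y$ down to $b_1\in Y_e$, with $b_i\in\lambda_{e_i}$ whenever $e_i\in T_L$. Errors do not accumulate, since these $b_i$ lie exactly on the ladder. If $e\notin T_L$, then (F3) lets us choose $b_1$ independently of $y$.

By assumptions 1 and 3, this is also a projection chain in $X$, with uniform constants. Lemma 4.2(b) gives a ladder in $X$ containing $y$ and $b_1^{u_1}$ whose tree misses $U$. That ladder is $R$-remote, so (4) gives
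$$\rho(y,b_1^{u_1})\le C\varepsilon .$$

If $T_L$ misses $U$, take $e$ to be the edge by which a path from $v_0$ enters $T_L$. Then all of $\Lambda$ is within $C\varepsilon$ of one point.

If $T_L$ meets $U$, then for each $y\in\Lambda$ not over $U$, take $e$ to be the edge leaving $U$ towards $y$. This edge lies in $T_L$, so $y$ is within $C\varepsilon+\omega$ of the part of $\Lambda$ over $U$. In both cases (10) follows. ∎

## 7. Groups and examples

### Proof of Theorems A and B

Form the usual tree of spaces over the Bass–Serre tree. Its vertex and edge spaces are cosets with their Cayley graphs. The total space $X$ is locally finite, and $G$ acts on it properly and cocompactly.

Condition (T1) is the cusped-space characterization of relative hyperbolicity, and the boundary of the cusped space is the Bowditch boundary [B1, GM, H]. Condition (T2) holds because the edge groups are finitely generated. Condition (T3) is definition (QC-3) of relative quasiconvexity in [H]. The constants are uniform because the graph of groups is finite. The parabolicity assumptions give the required subordinations.

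Theorem 1(c) now gives A1 and the existence statement in A2.

For A3, the condition $H_e=G_e\cap H_v$ makes $H$ embed in $G$ and its Bass–Serre tree embed in that of $G$, by normal forms. With nested generating sets we obtain subgraphs $Y_u\subset X_u$ and $Y_e\subset X_e$. For groups, a CT map implies (M), by compactness.

A CT map also forces each peripheral subgroup $Q$ of the source to be parabolic in the target. Indeed, $Q$ is infinite and has a single limit point in the target. That point is not conical [T], so it is the fixed point of a conjugate of a peripheral subgroup, and this conjugate contains $Q$. This proves necessity in A2 and A3. Applied to $H_v\to G_v$, it gives assumption 1 of Theorem 2. That theorem then gives existence in A3.

Suppose next that $H_e$ has finite index in $G_e$. Let $y\in H_v$ have projections $\bar y\in H_e$ and $y^*\in G_e$. By (H2), $y^*$ is a centre of $(\bar y,y^*,y)$ in $\widehat G_v$. Lemma 3.2(c) and (T3) give $c\in H_e$ with $c\sim y^*$, at bounded word distance from a $G_v$-trace from $\bar y$ to $y$.

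Translate $c$ to the identity and apply (M). It follows that $c$ is at bounded distance from an $H_v$-trace from $\bar y$ to $y$. Since $\bar y$ is a nearest point of $H_e$ to $y$, we get $c\sim\bar y$ in $\widehat H_v$, and hence in $\widehat G_v$. Thus $\bar y\sim y^*$, which is the projection condition.

Theorem B follows from Theorem 1(b) with all peripheral families empty. The Floyd metric of a Cayley graph of $G$, pulled back to $X$, is bounded above by $\rho$ for the Floyd function $t\mapsto Cf(\max(\lfloor t/C\rfloor-C,0))$. ∎

### A splitting that cannot be made type-preserving

Let $G_0$ be the fundamental group of a closed fibred hyperbolic 3-manifold, with fibre group $F$. Choose a malnormal quasiconvex free subgroup $P_0$ of rank two that is not contained in $F$. A random two-generator subgroup has these properties [MS]. Choose $t\in P_0\setminus F$ and $1\ne c\in P_0\cap F$. Put
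$$E=\langle c,tct^{-1}\rangle,\qquad G=\langle G_0,s\mid[s,E]=1\rangle,\qquad P=\langle P_0,s\rangle .$$

The group $G$ splits with one vertex group $F$ and two loops, whose edge groups $F$ and $E$ are quasiconvex in $F$. Also $G=G_0*_{P_0}P$ is hyperbolic relative to $P$, by [B1] and [D, Theorem 0.1]. Theorems A and B give CT maps from $\partial F=S^1$ to every Bowditch boundary and every Floyd boundary of $G$.

Consider any relatively hyperbolic structure on $G$ with proper peripheral subgroups. The subgroup $\langle c,s\rangle\cong\mathbb Z^2$ lies in a maximal parabolic subgroup $P'$. Almost malnormality gives first $E\le P'$ and then $t\in P'$. So $t$ normalizes $P'\cap F$.

If $P'\cap F$ had finite index in $F$, almost malnormality would give $P'=G$. If it were finitely generated of infinite index, it would be quasiconvex in $G_0$ [SS]. It would then have finite index in its normalizer in $G_0$, which is impossible because no nonzero power of $t$ lies in $F$.

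Hence $P'\cap F$ is infinitely generated, and it is not a peripheral subgroup of any relatively hyperbolic structure on $F$. The type-preserving theorems therefore do not apply to this splitting.

### Sharpness

Let $H<G$ be the hyperbolic groups of [BR], which have no CT map, and write $G=G*_HH$. With empty peripheral structures, every hypothesis of A1 holds except relative quasiconvexity of the edge group. If the vertex group $G$ is instead given the structure $\{G\}$, every hypothesis holds except parabolicity of the vertex peripheral subgroups. So neither hypothesis can be deleted.

The logarithm in Theorem 1(d) has optimal order. The fibre $F<G_0$ is exponentially distorted, and $\langle a,a\rangle$ is the distance from $o$ to $a$.
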